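\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\GC}{\textsc{GreedyChords}}

\title{Plane 3-Spanners of Degree 3 for Points in Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how small the stretch factor of a plane graph of degree at most three can be when its vertex set $S$ is in convex position. The best previous upper bound is $\frac{3+4\pi}{3}\approx 5.189$.
\begin{enumerate}
\item Every such set $S$ has a plane $3$-spanner of degree at most 3. This spanner contains the convex hull of $S$, and its weight is at most three times that of a minimum spanning tree.
\item The constant 3 is optimal among degree-3 graphs that contain the convex hull, even if $S$ is centrally symmetric.
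\item There are nine points in convex position on which every degree-3 graph, plane or not, has stretch factor greater than $2.1$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Consider a graph $G$ whose vertex set is a finite set $S$ of points in the plane and whose edges are line segments. An edge $pq$ has \emph{length} $|pq|$, the Euclidean distance between its endpoints, and the \emph{weight} of $G$ is the total length of its edges. We write $|pq|_G$ for the length of a shortest path from $p$ to $q$ in $G$. If $|pq|_G\leqslant t|pq|$ for all $p,q\in S$, then $G$ is a \emph{$t$-spanner} of $S$, and the least such $t$ is its \emph{stretch factor}. The graph is \emph{plane} if no two of its edges cross, and its \emph{degree} is the largest degree of a vertex. The book of Narasimhan and Smid~\cite{NS} is a general reference.

Planarity and small degree can each be had separately. Chew~\cite{Chew} showed that every point set has a plane 2-spanner, and Xia~\cite{Xia} showed that the Delaunay triangulation is a $1.998$-spanner. Das and Heffernan~\cite{DH} constructed spanners of degree 3 whose edges may cross. Degree 2 does not suffice for a constant stretch factor, even in convex position~\cite{KPT}.

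Bose, Gudmundsson, and Smid~\cite{BGS} were the first to obtain both properties at once. The degree was eventually brought down to 4 by Bonichon \emph{et al.}~\cite{BKPX}, and Kanj \emph{et al.}~\cite{KPT} achieved degree 4 with stretch factor 20. Whether degree 3 suffices for all point sets is an open problem~\cite{BS}. Dumitrescu and Ghosh~\cite{DG} showed that the stretch factor would have to be at least $1+\sqrt3$; their example is not in convex position.

For points in convex position, degree 3 does suffice. Kanj \emph{et al.}~\cite{KPT} proved this with stretch factor 20. Biniaz \emph{et al.}~\cite{Biniaz} reduced the bound to $\frac{3+4\pi}{3}\approx 5.189$, and to $\pi+1$ for centrally symmetric sets. Their spanner consists of the convex hull and a matching, which is built from closest pairs between two chains of the hull. Bakhshesh and Farshi~\cite{BF} used the path-greedy algorithm to obtain the same bound $\frac{3+4\pi}{3}$ with a weight that is asymptotically that of a minimum spanning tree. With no restriction on the degree, Amani \emph{et al.}~\cite{Amani} obtained a plane $1.88$-spanner, and the regular 84-gon gives a lower bound of $1.441$~\cite{FKP}.

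In Section~\ref{convex-section} we lower the stretch factor for degree 3 to $3$. Like Biniaz \emph{et al.}, we add a matching to the convex hull, and we serve a pair by a matching edge that meets it and is no longer than it. We select the matching with the path-greedy algorithm of Alth\"ofer \emph{et al.}~\cite{ADDJS}, which was first applied to this problem in~\cite{BF}, and we set aside the pairs that the hull already serves, as is done in~\cite{Amani,Bose26}. The new ingredient is an inequality for two intersecting chords of a convex polygon, neither of which is served by the hull (Theorem~\ref{chords-thr}). In Section~\ref{lower-section} we show that 3 cannot be improved as long as the hull is kept, and that no degree-3 construction can guarantee $2.1$. We do not determine the optimal constant for graphs that omit hull edges, and we do not settle the problem for arbitrary point sets.

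\section{Preliminaries}

A finite set $S$ is in \emph{convex position} if each of its points is a vertex of its convex hull. We assume $|S|\geqslant 3$, since smaller sets are trivial. We write $CH(S)$ for the cycle formed by the edges of the hull. An \emph{arc} is a path in $CH(S)$, possibly a single point, and $|Z|$ is the length of the arc $Z$. A pair of distinct points $p,q\in S$ is \emph{bad} if both arcs between $p$ and $q$ are longer than $3|pq|$.

The \emph{direction} of a non-zero vector is its angle with the positive $x$-axis. Given an angle $0\leqslant\kappa<\frac{\pi}{2}$, which will be clear from the context, we define the linear function
$$\xi(w)=\frac{w_x}{\cos\kappa}\qquad\text{for } w=(w_x,w_y).$$
A vector $w$ with direction in $[-\kappa,\kappa]$ satisfies $|w|\leqslant\xi(w)$. Summing over the edges of a path gives the following.

\begin{observation}\label{cone-obs}
If every edge of a polygonal path from $p$ to $q$ has its direction in $[-\kappa,\kappa]$, then the path has length at most $\xi(q-p)$, and hence at most $|pq|/\cos\kappa$.
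\end{observation}

We use two standard facts. The first is Theorem~7.11 of~\cite{Benson}, and the second is Lemma~1 of~\cite{Biniaz}.

\begin{theorem}[See~\cite{Benson}]\label{Benson-thr}
If one convex polygon contains another, then the perimeter of the inner polygon is at most that of the outer one.
\end{theorem}

\begin{lemma}[See~\cite{Amani,Biniaz}]\label{triangle-lemma}
For three distinct points $p,q,r$ with $\beta=\angle prq>0$, we have $|pr|+|rq|\leqslant |pq|/\sin(\beta/2)$.
\end{lemma}

The next lemma is the only calculation that the upper bound needs.

\begin{lemma}\label{wedge-lemma}
Let $0<\kappa<\frac{\pi}{2}$ with $\cos^2\kappa>\frac13$, and let $\mu=\frac{4\cot\kappa}{2\cot^2\kappa-1}$, which is positive. Let $p,q,r$ be distinct points such that $r-q$ has direction $\kappa$ and $r-p$ has direction $\varphi\in[-\kappa,\kappa]$. If $\xi(r-p)+\xi(r-q)>3|pq|$, then
$$\frac{\xi(q-p)}{|pq|}\leqslant 1+\mu\tan\varphi .$$
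\end{lemma}

\begin{proof}
Scale so that $|pq|=1$. Let $m=\cot^2\kappa>\frac12$ and $\lambda=\tan\varphi/\tan\kappa\in[-1,1]$. Write
$$q-p=(k\cos\kappa,\,-h\sin\kappa),\qquad r-q=(T\cos\kappa,\,T\sin\kappa).$$
Then $k=\xi(q-p)$ and $|k|\leqslant 1/\cos\kappa<\sqrt3$. The hypothesis reads $k+2T>3$. Since $r-p$ has direction $\varphi$, we have $T-h=\lambda(k+T)$. Therefore
$$h+\lambda k=(1-\lambda)T\geqslant(1-\lambda)\frac{3-k}{2},$$
which rearranges to
\begin{equation}\label{lower-eq}
2h+k-3\geqslant-\lambda(3+k).
\end{equation}
On the other hand, $|pq|=1$ means that $h^2=1+m(1-k^2)$. Using $2h\leqslant 1+h^2$, we get
\begin{equation}\label{upper-eq}
2h+k-3\leqslant m(1-k^2)+k-1=\frac{2m-1}{4}(1-k)(3+k)-\frac{2m+1}{4}(1-k)^2 .
\end{equation}
Drop the last term of~\eqref{upper-eq}, compare with~\eqref{lower-eq}, and divide by $3+k>0$. This gives $-\lambda\leqslant\frac{2m-1}{4}(1-k)$, that is, $k\leqslant 1+\frac{4\lambda}{2m-1}=1+\mu\tan\varphi$.
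\end{proof}

\section{Plane 3-Spanners in Convex Position}\label{convex-section}

In Subsection~\ref{algorithm-section} we give the construction and derive its properties from a statement about two bad pairs. That statement is proved in Subsection~\ref{chords-section}.

\subsection{Spanner from the Hull and Greedy Chords}\label{algorithm-section}

\begin{theorem}\label{main-thr}
Every set $S$ of $n$ points in convex position has a plane $3$-spanner of degree at most 3 that contains $CH(S)$. Its weight is at most three times the weight of a minimum spanning tree of $S$, and it can be computed in $O(n^2\log n)$ time.
\end{theorem}

\noindent We deduce this from the next theorem.

\begin{theorem}\label{chords-thr}
Let $\{u,v\}$ and $\{a,b\}$ be two different bad pairs of $S$ such that the closed segments $uv$ and $ab$ intersect and $|ab|\leqslant|uv|$. Then $CH(S)\cup\{ab\}$ contains a path from $u$ to $v$ of length at most $3|uv|$.
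\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main-thr}]
Let $G$ be the output of algorithm \GC. We refer to the edges added in line~4 as \emph{chords}.

\begin{algorithm}[H]
\caption{\GC$(S)$}
\textbf{Input:} A set $S$ of at least three points in convex position.\\
\textbf{Output:} A plane 3-spanner of $S$ of degree at most 3.
\begin{algorithmic}[1]
\State $G\gets CH(S)$
\For{each pair $\{u,v\}\subset S$, in non-decreasing order of $|uv|$}
\If{$|uv|_G>3|uv|$}
\State add the edge $uv$ to $G$
\EndIf
\EndFor
\State \Return $G$
\end{algorithmic}
\end{algorithm}

Once a pair $\{u,v\}$ has been processed, it satisfies $|uv|_G\leqslant3|uv|$. Thus $G$ is a 3-spanner.

Since $CH(S)$ is present from the start, every chord joins a bad pair. Suppose that a chord $uv$ intersects an earlier chord $ab$, possibly in an endpoint. Then $|ab|\leqslant|uv|$, so by Theorem~\ref{chords-thr} the test in line~3 would have failed for $\{u,v\}$. Hence the chords are pairwise disjoint closed segments. It follows that $G$ is plane and that each vertex has two hull edges and at most one chord.

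For the weight we follow the argument of~\cite{ADDJS} for planar graphs. Let $L$ be the length of $CH(S)$ and let $W$ be the total length of the chords. Consider a bounded face of $G$ that has a chord on its boundary, and let $e$ be the last chord added to this boundary. The rest of the boundary was present when $e$ was added, so it is longer than $3|e|$. Thus the perimeter of the face exceeds four times the length of each of its chords. The bounded faces, with the chords as adjacencies, form a tree. By rooting this tree we assign the chords to distinct incident faces. The perimeters of the bounded faces sum to $L+2W$, so $L+2W\geqslant4W$, and the weight $L+W$ of $G$ is at most $\frac32L$. Walking around a minimum spanning tree gives a closed curve through all points of $S$, and such a curve has length at least $L$. Hence $L$ is at most twice the weight of that tree, and the weight bound follows.

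For the running time we use the real RAM with square roots. Sorting the pairs takes $O(n^2\log n)$ time. We store the perimeter of each bounded face, and for each vertex without a chord we store its bounded face and its position along that face. If $u$ or $v$ has a chord, or if they are on different bounded faces, then $uv$ meets a chord. In this case the test in line~3 fails, because either $\{u,v\}$ is not bad or Theorem~\ref{chords-thr} applies. Otherwise $|uv|_G$ is the length of the shorter way around their common face: a path that leaves the face at one end of a chord must return at the other end, and is no shorter than that chord. So each test takes constant time. The stored values are recomputed in $O(n)$ time after each of the at most $n/2$ insertions.
\end{proof}

\subsection{Proof of Theorem~\ref{chords-thr}}\label{chords-section}

The segments $uv$ and $ab$ either cross or share one endpoint. After exchanging $a$ and $b$ if necessary, the points $u,a,v,b$ appear in this clockwise order on $CH(S)$, where two cyclically consecutive ones may coincide. They cut $CH(S)$ into four clockwise arcs: $A$ from $u$ to $a$, $X$ from $a$ to $v$, $B$ from $v$ to $b$, and $Y$ from $b$ to $u$. Since both pairs are bad,
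\begin{equation}\label{bad-eq}
|A|+|X|>3|uv|,\quad |B|+|Y|>3|uv|,\quad |X|+|B|>3|ab|,\quad |Y|+|A|>3|ab|.
\end{equation}
The two paths from $u$ to $v$ that use $ab$ have lengths $|A|+|ab|+|B|$ and $|Y|+|ab|+|X|$. It is therefore enough to prove that
\begin{equation}\label{goal-eq}
\min\{|A|+|B|,\ |X|+|Y|\}\leqslant2\ell,\qquad\text{where }\ell=\max\{|uv|,|ab|\}.
\end{equation}
From now on we do not assume $|ab|\leqslant|uv|$. Both~\eqref{bad-eq} and~\eqref{goal-eq} are invariant under a cyclic shift of the names $u,a,v,b$.

Through each of these points choose a \emph{tangent}, that is, a line that meets the convex hull only in that point. We use the same tangent for coinciding points and non-parallel tangents for distinct points. Orient the tangents clockwise around the hull. For each of the four arcs $Z$, let $\theta_Z\geqslant0$ be the angle through which the tangent turns clockwise from the first point $p$ of $Z$ to its last point $q$. The edges of $Z$ have their directions in the range swept by this turn, and
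$$\theta_A+\theta_X+\theta_B+\theta_Y=2\pi.$$
If $\theta_Z<\pi$, the \emph{apex} of $Z$ is the intersection point $z$ of the tangents at $p$ and $q$; we take $z=p$ if $p=q$. If $p\neq q$, then $z$ is outside the hull, $z-p$ points along the tangent at $p$, and $q-z$ points along the tangent at $q$. The arc lies in the triangle $pzq$, so Theorem~\ref{Benson-thr} gives
\begin{equation}\label{apex-eq}
|Z|\leqslant|pz|+|zq|.
\end{equation}

The tangents at $u$ and $v$ are not parallel, so one of $\theta_A+\theta_X$ and $\theta_B+\theta_Y$ is less than $\pi$. Likewise, one of $\theta_X+\theta_B$ and $\theta_Y+\theta_A$ is less than $\pi$. These two small sums have an arc in common. After a cyclic shift of the names, we may assume that
\begin{equation}\label{turn-eq}
\theta_A+\theta_X<\pi\qquad\text{and}\qquad\theta_A+\theta_Y<\pi .
\end{equation}

We will bound one of the sums in~\eqref{goal-eq} by $k_1|uv|+k_2|ab|$, where $k_1+k_2\leqslant2$ and $k_1,k_2<2$. This proves~\eqref{goal-eq}: if both coefficients are non-negative, then the bound is at most $(k_1+k_2)\ell$, and otherwise we drop a negative term. There are two cases, according to how much $A$ turns; see Figure~\ref{cases-fig}.

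\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\draw[dashed] (-3,0.4)--(0,0.9)--(3,0.4)--(0,-0.8)--cycle;
\draw[thick] (-0.6,0.8)--(1,-0.4) (0.6,0.8)--(-1,-0.4);
\draw[dotted] (-0.6,0.8)--(3,0.4) (0.6,0.8)--(-3,0.4);
\fill (-0.6,0.8) circle (1.5pt) node[above] {$u$};
\fill (0.6,0.8) circle (1.5pt) node[above] {$a$};
\fill (1,-0.4) circle (1.5pt) node[below] {$v$};
\fill (-1,-0.4) circle (1.5pt) node[below] {$b$};
\node[right] at (3,0.4) {$z$}; \node[left] at (-3,0.4) {$z'$};
\node at (0,1.15) {$A$}; \node at (0,-0.5) {$B$};
\node at (1.7,0.25) {$X$}; \node at (-1.7,0.25) {$Y$};
\node at (0,-1.8) {(a)};
\begin{scope}[xshift=6.6cm]
\draw[dashed] (-2,1.1)--(0.25,1.1)--(3,0)--(0.25,-1.1)--(-2,-1.1);
\draw[thick] (1,0.8)--(-0.7,-1.1) (0.8,-0.88)--(-0.9,1.1);
\draw[dotted] (-0.9,1.1)--(3,0)--(-0.7,-1.1);
\fill (1,0.8) circle (1.5pt) node[above] {$u$};
\fill (0.8,-0.88) circle (1.5pt) node[below] {$a$};
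\fill (-0.7,-1.1) circle (1.5pt) node[below] {$v$};
\fill (-0.9,1.1) circle (1.5pt) node[above] {$b$};
\node[right] at (3,0) {$z$};
\node at (1.4,0) {$A$}; \node at (-1.6,0) {$B$};
\node at (0.15,1.35) {$Y$}; \node at (0.15,-1.35) {$X$};
\node at (0.3,-1.8) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The four tangents (dashed), drawn schematically, when (a) $\cos(\theta_A/2)\geqslant\frac34$ and (b) $\cos(\theta_A/2)<\frac34$. The arcs lie inside the tangents and are not drawn.}
\label{cases-fig}
\end{figure}

\begin{enumerate}
\item $\cos(\theta_A/2)\geqslant\frac34$. In this case we bound $|A|+|B|$.

Let $\kappa=\theta_B/2$. Adding the inequalities in~\eqref{turn-eq} gives $\theta_B>\theta_A$, so $\kappa>0$. Choose the $x$-axis so that the reversed tangents at $b$ and $v$ have directions $-\kappa$ and $\kappa$, respectively. The tangents at $a$ and $u$ then have directions
$$\tau_a=\kappa-(\pi-\theta_X)\qquad\text{and}\qquad\tau_u=-\kappa+(\pi-\theta_Y).$$
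We have $\tau_u-\tau_a=\theta_A$, and~\eqref{turn-eq} gives $-\kappa<\tau_a\leqslant\tau_u<\kappa$. Let $z$ be the apex of $X$ and $z'$ the apex of $Y$. Unless they vanish, the vectors $z-a$, $z-v$, $u-z'$, and $b-z'$ have directions $\tau_a$, $\kappa$, $\tau_u$, and $-\kappa$, respectively.

We first show that $\kappa$ is small enough for Lemma~\ref{wedge-lemma}. The path consisting of $A$ followed by $az$ has all its directions in $[\tau_a,\tau_u]$. By Observation~\ref{cone-obs}, applied with rotated axes, its length is at most $|uz|/\cos(\theta_A/2)\leqslant\frac43|uz|$. Together with~\eqref{bad-eq} and~\eqref{apex-eq}, this gives
\begin{equation}\label{tip-eq}
3|uv|<|A|+|az|+|zv|\leqslant\tfrac43\,(|uz|+|zv|).
\end{equation}
In particular $z\notin\{u,v\}$. Let $\varphi\in[\tau_a,\tau_u]$ be the direction of $z-u$. Then $\angle uzv=\kappa-\varphi\in(0,\pi]$, and~\eqref{tip-eq} and Lemma~\ref{triangle-lemma} give $\sin\frac{\kappa-\varphi}{2}<\frac49$. In the same way
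\begin{equation}\label{tip2-eq}
3|ab|<|bz'|+|z'u|+|A|\leqslant\tfrac43\,(|bz'|+|z'a|),
\end{equation}
so $z'\notin\{a,b\}$, and the direction $\varphi'\in[\tau_a,\tau_u]$ of $a-z'$ satisfies $\kappa+\varphi'\in(0,\pi]$ and $\sin\frac{\kappa+\varphi'}{2}<\frac49$.

We claim that $\varphi\leqslant\varphi'$. If $u=a$, then both are equal to $\tau_a$. Otherwise, let $\tau\in[\tau_a,\tau_u]$ be the direction of $a-u$. From $z-u=(a-u)+(z-a)$ we get $\varphi\leqslant\tau$, and from $a-z'=(a-u)+(u-z')$ we get $\varphi'\geqslant\tau$. This proves the claim.

Consequently one of $\kappa-\varphi$ and $\kappa+\varphi'$ is at least $\kappa$. Thus $\sin(\kappa/2)<\frac49$ and $\cos\kappa>\frac{49}{81}>\frac1{\sqrt3}$, as required.

All edges of $A$, and all edges of $B$ traversed from $b$ to $v$, have their directions in $[-\kappa,\kappa]$. By Observation~\ref{cone-obs} and the linearity of $\xi$,
$$|A|+|B|\leqslant\xi(a-u)+\xi(v-b)=\xi(v-u)+\xi(a-b)=k_1|uv|+k_2|ab|,$$
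where $k_1=\xi(v-u)/|uv|$ and $k_2=\xi(a-b)/|ab|$ are at most $1/\cos\kappa<2$. By Observation~\ref{cone-obs} again, the first inequalities in~\eqref{tip-eq} and~\eqref{tip2-eq} imply
$$\xi(z-u)+\xi(z-v)>3|uv|\qquad\text{and}\qquad\xi(a-z')+\xi(b-z')>3|ab|.$$
Lemma~\ref{wedge-lemma} with $(p,q,r)=(u,v,z)$ gives $k_1\leqslant1+\mu\tan\varphi$. Reflection in the $y$-axis takes $z'-b$ to a vector of direction $\kappa$, and $z'-a$ to a vector of direction $-\varphi'$. Lemma~\ref{wedge-lemma}, applied to the mirror images of $(a,b,z')$, thus gives $k_2\leqslant1-\mu\tan\varphi'$. Since $\varphi\leqslant\varphi'$, we conclude that $k_1+k_2\leqslant2$.

\item $\cos(\theta_A/2)<\frac34$. In this case we bound $|X|+|Y|$.

Let $\kappa=(\pi-\theta_A)/2>0$. Then $\sin\kappa<\frac34$, so $\cos^2\kappa>\frac7{16}>\frac13$. Let $z$ be the apex of $A$; it is outside the hull because $\theta_A>0$. Choose the $x$-axis so that $z-u$ has direction $-\kappa$. Then $z-a$ has direction $\kappa$.

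The edges of $Y$ have their directions in $[-\kappa,-\kappa+\theta_Y]$, and the edges of $X$, traversed from $v$ to $a$, have their directions in $[\kappa-\theta_X,\kappa]$. By~\eqref{turn-eq}, both ranges are contained in $[-\kappa,\kappa]$. Hence
$$|X|+|Y|\leqslant\xi(a-v)+\xi(u-b)=\xi(u-v)+\xi(a-b)=k_1|uv|+k_2|ab|,$$
where now $k_1=\xi(u-v)/|uv|$ and $k_2=\xi(a-b)/|ab|$. Both are again less than 2.

Let $\varphi$ and $\varphi'$ be the directions of $z-b$ and $z-v$, respectively. Replacing $A$ by the segments $uz$ and $za$ turns the hull into a convex polygon with a vertex at $z$. As a point $p$ moves clockwise along this polygon from $a$ through $v$ and $b$ to $u$, the direction of $z-p$ therefore decreases monotonically from $\kappa$ to $-\kappa$. Thus $-\kappa\leqslant\varphi\leqslant\varphi'\leqslant\kappa$.

By~\eqref{bad-eq}, \eqref{apex-eq}, and Observation~\ref{cone-obs},
\begin{align*}
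3|ab|&<|Y|+|uz|+|za|\leqslant\xi(z-b)+\xi(z-a),\\
3|uv|&<|X|+|az|+|zu|\leqslant\xi(z-v)+\xi(z-u).
\end{align*}
Lemma~\ref{wedge-lemma} with $(p,q,r)=(b,a,z)$ gives $k_2\leqslant1+\mu\tan\varphi$. Applied to the mirror images of $(v,u,z)$ in the $x$-axis, it gives $k_1\leqslant1-\mu\tan\varphi'$. Once more $k_1+k_2\leqslant2$.
\end{enumerate}
This establishes~\eqref{goal-eq}, and with it Theorem~\ref{chords-thr}. \qed

\section{Lower Bounds in Convex Position}\label{lower-section}

We give one bound for graphs that contain the hull and one for all graphs of degree 3. Neither assumes planarity. Both rest on the fact that a path from $p$ to $q$, other than the edge $pq$, visits a third point $z$ and so has length at least $|pz|+|zq|$.

\subsection{Graphs that Contain the Hull}

The following theorem shows that the stretch factor in Theorem~\ref{main-thr} is optimal for its class of graphs, which includes the spanners of~\cite{Biniaz}.

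\begin{theorem}\label{hull-thr}
For every $t<3$ there is a centrally symmetric set $S$ of six points in convex position such that no graph of degree at most 3 that contains $CH(S)$ is a $t$-spanner of $S$.
\end{theorem}

\begin{proof}
For $\delta>0$, let $S$ consist of the points
$$(-5,0),\quad(-1,\delta),\quad(3,\delta),\quad(5,0),\quad(1,-\delta),\quad(-3,-\delta),$$
which form a convex hexagon in this order. The point $p=(-1,\delta)$ has hull edges to $(-5,0)$ and $(3,\delta)$, and at most one further edge. So there is a point $q\in\{(-3,-\delta),(1,-\delta)\}$ that is not adjacent to $p$. The $x$-coordinates of $p$ and $q$ bound an interval of length 2, and the $x$-coordinate of every other point is at distance at least 2 from this interval. Every path from $p$ to $q$ thus has length at least 6, whereas $|pq|=2\sqrt{1+\delta^2}$. The stretch factor is at least $3/\sqrt{1+\delta^2}$, which exceeds $t$ when $\delta$ is small.
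\end{proof}

\subsection{Arbitrary Graphs}

\begin{theorem}\label{general-thr}
There is a set of nine points in convex position on which every graph of degree at most 3 has stretch factor greater than $2.1$.
\end{theorem}

\begin{proof}
Let $o=(0,0)$, and define the \emph{left points}
$$a=(-89,1),\qquad b=(-56,83),\qquad c=(-156,2),\qquad d=(-113,63).$$
The \emph{right points} $a',b',c',d'$ are their mirror images in the $y$-axis. The nine points form a convex polygon in the order $o,a,c,d,b,b',d',c',a'$. Every right point is at distance at least 112 from every left point, and at least 89 from $o$. The distances among $o$ and the left points, rounded to two decimals, are as follows.
\begin{center}
\begin{tabular}{c|rrrr}
 & $a$ & $b$ & $c$ & $d$\\\hline
$o$ & 89.01 & 100.12 & 156.01 & 129.38\\
$a$ & & 88.39 & 67.01 & 66.48\\
$b$ & & & 128.69 & 60.41\\
$c$ & & & & 74.63
\end{tabular}
\end{center}
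Suppose that $G$ is a $2.1$-spanner of degree at most 3 on these points. For the three pairs $\{a,o\}$, $\{a,c\}$, and $\{a,d\}$, the shortest detours through a third point are
\begin{align*}
|ab|+|bo|&>188.5>2.1\,|ao|,\\
|ad|+|dc|&>141.1>2.1\,|ac|,\\
|ac|+|cd|&>141.6>2.1\,|ad|.
\end{align*}
Hence $ao$, $ac$, and $ad$ are edges of $G$, and $a$ has no other edge.

Consider a shortest path from $b$ to $o$ in $G$. Its length is at most $2.1\,|bo|<211$. Let $zo$ be its last edge. We exclude two possibilities for $z$.
\begin{itemize}
\item $z=a$. Then the path reaches $a$ from $c$ or from $d$, so its length is at least $\min\{|bc|+|ca|,\,|bd|+|da|\}+|ao|>215$.
\item $z$ is a right point. If $z=a'$, then the length is at least $145+89$. Otherwise $|zo|>100$, and the length exceeds $112+100$.
\end{itemize}
Thus $z\in\{b,c,d\}$, and $o$ has two neighbors among the left points, namely $a$ and $z$. By symmetry it also has two neighbors among the right points, which contradicts the degree bound.
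\end{proof}

\section{Final Remarks}

Let $t^*$ be the least number such that every set in convex position has a plane $t^*$-spanner of degree 3. Theorems~\ref{main-thr} and~\ref{general-thr} give $2.1<t^*\leqslant3$, and we leave the exact value open. By Theorem~\ref{hull-thr}, any construction that goes below 3 has to give up hull edges.

The question of whether every finite point set has a plane spanner of degree 3 with constant stretch factor also remains open. Our proof does not address it, since both the cycle from which the algorithm starts and Theorem~\ref{chords-thr} depend on convexity.

\end{document}
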